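\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conditions}[thm]{Conditions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fo}{\mathcal{F}^\circ}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}
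\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}

\title{Curvature, Distance and Measure on Spaces of Parseval Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equal norm Parseval frame is a list of $n$ vectors of the same length in $\R^d$ or $\C^d$ that reconstructs signals as an orthonormal basis does. The space of these frames is known to be connected, and gradient descent on the total frame energy is known to reach it from almost every starting point. In this paper, we determine how long the connecting paths must be and which frames gradient descent produces. Our main theorem is a logarithmic Sobolev inequality for the frame space, with a constant of the optimal order $1/n$, uniformly in $d\le n/2$. We deduce a quantitative Frame Homotopy Theorem: the intrinsic diameter of the frame space is $\pi\sqrt d+O(1+d/\sqrt n)$, where $\pi\sqrt d$ is the diameter of the sphere containing it. We then show that gradient descent from a Gaussian matrix ends at a frame that is uniformly distributed, up to a total variation error tending to zero with $n$, uniformly in $d$. We also show that a uniformly random equal norm Parseval frame has the restricted isometry property of optimal order. The results hold for $d\ge3$ over $\R$ and for $d\ge 2$ over $\C$, whether or not the frame space is singular.
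\end{abstract}

\section{Introduction}

Let $\K$ be $\R$ or $\C$. Vectors $f_1,\dots,f_n\in\K^d$ form a \emph{Parseval frame} if
\[
v=\sum_{i=1}^n\langle v,f_i\rangle f_i\qquad\text{for every }v\in\K^d.
\]
When $n>d$, the coefficients $\langle v,f_i\rangle$ are a redundant encoding of $v$, which protects it against noise and erasures. The protection is best when the frame is \emph{equal norm}, meaning that $|f_i|^2=d/n$ for all $i$~\cite{GKK}.

The equal norm Parseval frames form a real algebraic set $\F\subset\K^{d\times n}$, which has singular points whenever $d$ and $n$ have a common factor~\cite{DS}. Two questions have driven its study: can one frame be deformed into another, and can frames be found by local optimization? Cahill, Mixon and Strawn~\cite{CMS} answered the first by proving Larson's Frame Homotopy Conjecture that $\F$ is path-connected. Extensions and further topological results appear in~\cite{NS21,Mare1,Mare2,CNS,BKNS}. The second question goes back to Benedetto and Fickus~\cite{BF}. Caine, Needham and Shonkwiler~\cite{CNS} showed that the negative gradient flow of their \emph{total frame energy} carries almost every matrix to a point of $\F$.

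These theorems are qualitative. A connected set cut out by many quadrics could be very long, or could have narrow bottlenecks, and a flow that reaches it could favor a tiny part of it. We show that none of this happens for $\F$, with bounds that are uniform in the dimension. Throughout, $c$ and $C$ denote positive absolute constants.

\paragraph{A logarithmic Sobolev inequality (Theorem~\ref{thm:main}).}
Give $\F$ the metric induced by the Frobenius norm, and let $\sigma$ be its normalized volume. For $n\ge 2d$ and $n$ large, we prove a logarithmic Sobolev inequality for $\sigma$ with constant $C/n$. We also find the spectral gap of the Laplacian up to a constant factor, which tends to $1$ when $1\ll d\ll n$. Lipschitz functions of a uniformly random frame therefore concentrate as they do for a Gaussian matrix. Needham and Shonkwiler~\cite{NS22} proved that a uniformly random complex frame is almost surely full spark. We obtain a quantitative counterpart over both fields, the restricted isometry property of optimal order (Corollary~\ref{cor:rip}). Ballas, Karabatman and Needham~\cite{BKN} study concentration for random frames that satisfy one of the two defining conditions of $\F$. We know of no earlier inequality of this kind on $\F$ itself.

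\paragraph{The length of frame homotopies (Theorem~\ref{thm:diam}).}
The space $\F$ lies in a sphere of radius $\sqrt d$, so a path from $F$ to $-F$ has length at least $\pi\sqrt d$. We show that any two frames are joined within $\F$ by a path of length at most $\pi\sqrt d+C(1+d/\sqrt n)$. When $1\ll d\ll n$, the frame equations thus have no first order effect on the diameter. This question differs from the Paulsen problem (see~\cite{Paulsen} for recent optimal bounds over $\C$), which concerns the distance \emph{to} $\F$ from a nearby matrix.

\paragraph{Gradient descent samples uniformly (Theorem~\ref{thm:sample}).}
We prove that the flow of~\cite{CNS}, started at a Gaussian matrix, has a limit whose law is within $Cn^{-1/15}$ of $\sigma$ in total variation. Faldet and Shonkwiler~\cite{FS} sample complex frames by way of the eigenstep polytope, using a symplectic structure that real frames lack. Closest in spirit is the work of Cantarella and Schumacher~\cite{CS}, who close up random polygons by a group action and correct the resulting bias with weights. For frames, our theorem says that the bias vanishes asymptotically, even when $d$ is proportional to $n$.

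\paragraph{Outline of the paper.}
Section~\ref{sec:barrier} defines a barrier function, which blows up at the singular points of $\F$, and states the main theorem. Section~\ref{sec:proof} proves it by showing that the Laplacian of the barrier compensates for the negative curvature of $\F$. Section~\ref{sec:apps} contains the applications, and Section~\ref{sec:discussion} lists what remains open.

\section{The Barrier Function}\label{sec:barrier}

\subsection{Background and Notation}

Put $\beta=\dim_\R\K$ and $r=d/n$. Matrices carry the real inner product $\langle X,Y\rangle=\operatorname{Re}\tr(XY^*)$, with norm $|X|$. We identify $u\in\R^n$ with the diagonal matrix $\diag(u)$, and write $\R^n_0$ for the vectors whose entries sum to zero. The frame space is
\[
\F=\{F=[f_1\ \cdots\ f_n]\in\K^{d\times n}: FF^*=I,\ |f_i|^2=r\text{ for all }i\}.
\]
To $F\in\F$ we attach the unit vectors $v_i=f_i/\sqrt r$ and the matrices
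\[
P=F^*F,\qquad Q=I-P,\qquad T(u)=FuF^*,\qquad M=\big(|P_{ij}|^2/r\big)_{i,j}.
\]
The matrix $M$ is positive semidefinite and doubly stochastic, and its diagonal entries equal $r$. Let $\Lambda$ be the restriction of $I-M$ to $\R^n_0$. Matrices of the form $AF$ are orthogonal to matrices of the form $XQ$, and $|AF|=|A|$. For $u\in\R^n_0$,
\begin{equation}\label{eq:split}
Fu=T(u)F+FuQ,\qquad |T(u)|^2=r\,u^{\mathsf T}Mu,\qquad |FuQ|^2=r\,u^{\mathsf T}\Lambda u .
\end{equation}
Let $e_1,\dots,e_{n-1}$ be orthonormal eigenvectors of $\Lambda$, with eigenvalues $\lambda_k=1-\mu_k\in[0,1]$, and let $\lambda=\min_k\lambda_k$. Note that $\sum_k\mu_k=d-1$.

We have $\lambda=0$ exactly when $F$ is \emph{orthodecomposable}, that is, when its columns split into two nonempty, mutually orthogonal sets. Let $\Fo=\{F\in\F:\lambda>0\}$. The gradients of the equations of $\F$ span the matrices $SF+Fu$ with $S$ self-adjoint. The equations satisfy one linear relation, and by~\eqref{eq:split} their gradients satisfy no other at points of $\Fo$. So $\Fo$ is a smooth submanifold, whose codimension and dimension are
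\[
m=\gamma d+n-1\quad\text{and}\quad N=\beta dn-m,\qquad\text{where }\gamma=1+\tfrac12\beta(d-1).
\]

\begin{prop}[Cahill, Mixon and Strawn~\cite{CMS}]\label{prop:cms}
If $\beta\min(d,n-d)\ge3$, then $\F$ is path-connected, and $\Fo$ is connected and dense in $\F$.
\end{prop}

Almost every $m$-dimensional real linear subspace meets $\Fo$ transversally, hence in at most $2^m$ points by B\'ezout's theorem. Crofton's formula on the sphere of radius $\sqrt d$ and Stirling's formula give
\begin{equation}\label{eq:vol}
\vol(\Fo)\le 2^m d^{N/2}\vol(S^N)\le C\,2^m(2\pi e\,d/N)^{N/2}.
\end{equation}
The \emph{uniform measure} $\sigma$ is the Riemannian volume of $\Fo$, normalized to have mass one. Integrals with no indicated measure are taken with respect to $\sigma$. We write $\nabla$ and $\Delta$ for the gradient and Laplacian of $\Fo$, and put
\[
\En(g)=\int|\nabla g|^2,\qquad \Ent(f)=\int f\log f-\Big(\int f\Big)\log\int f .
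\]
The \emph{spectral gap} $\gap(\F)$ is the infimum of $\En(g)/\Var(g)$ over nonconstant, bounded, locally Lipschitz functions $g$ on $\Fo$.

Unless stated otherwise, we assume that
\begin{equation}\label{eq:hyp}
\beta d\ge3,\qquad n\ge2d,\qquad n\ge n_0,
\end{equation}
where $n_0$ is a sufficiently large absolute constant. The number
\[
\kappa=\beta(n-d)-2n/d
\]
is concave in $d$. Checking the extreme values of $d$ shows that $\kappa\ge n/4$. We also have $\kappa\le N/d\le\beta n$.

\subsection{Defining the Barrier}

\begin{definition}
The \emph{barrier} $\Psi:\Fo\to[0,\infty)$ and the auxiliary functions $\tau$ and $D$ are
\[
\Psi=-\frac12\log\det\Lambda,\qquad \tau=\sum_k\frac{\mu_k}{\lambda_k},\qquad D=\sum_k\frac{(\mu_k-r)^2}{\lambda_k}.
\]
\end{definition}

The sublevel sets of $\Psi$ are compact. From $\sum\lambda_k=n-d$ and $\sum1/\lambda_k=n-1+\tau$ we get
\begin{equation}\label{eq:Dtau}
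(1-r)\tau-r(n-1)=\frac{D}{1-r}-1 .
\end{equation}
Since $r\le1/2$, we have
\begin{equation}\label{eq:compare}
2\Psi\le\tau\le2d+4D\qquad\text{and}\qquad 1/\lambda\le4+16D .
\end{equation}

\begin{remark}
Over $\C$, the function $e^{-\Psi}$ is proportional to the volume of the orbit of $P$ under the diagonal unitary matrices. Orbit volumes enter Futaki's formula for the Ricci curvature of a symplectic quotient~\cite{Futaki}, which suggested this choice of barrier. Our arguments use no symplectic geometry and treat both fields at once.
\end{remark}

\subsection{Functional Inequalities on the Frame Space}

\begin{thm}\label{thm:main}
Assume~\eqref{eq:hyp}. Then
\begin{equation}\label{eq:gap}
\beta(n-d)-2n/d-C\sqrt n\le\gap(\F)\le\beta n .
\end{equation}
Moreover, there is a number $0<B\le C(n+d^2)$ such that every bounded, locally Lipschitz $g:\Fo\to\R$ with $\int g^2=1$ satisfies
\begin{align}
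\Ent(g^2)&\le\frac Cn\,\En(g),\label{eq:lsi}\\
\Ent(g^2)&\le B+\frac N2\log\Big(1+\frac{4d}{N^2}\,\En(g)\Big).\label{eq:ee}
\end{align}
\end{thm}

The upper bound in~\eqref{eq:gap} shows that the order $1/n$ in~\eqref{eq:lsi} is optimal. By Herbst's argument~\cite[Section~5.4]{BGL}, inequality~\eqref{eq:lsi} implies Gaussian concentration.

\begin{cor}\label{cor:conc}
Assume~\eqref{eq:hyp}. If $f:\Fo\to\R$ is bounded and locally Lipschitz with $|\nabla f|\le1$, then $\sigma(|f-\int f|\ge t)\le2e^{-cnt^2}$ for all $t>0$.
\end{cor}

If the Ricci curvature of $\Fo$ were at least $cn$ everywhere, then~\eqref{eq:lsi} would follow by the method of Bakry and \'Emery~\cite{BGL}. Our curvature bound degenerates near the orthodecomposable frames. We will show that the following substitute holds.

\begin{conditions}\label{cond}\leavevmode
\begin{enumerate}
\item The Ricci curvature is at least $\kappa$, up to an error controlled by $D$.
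\item The barrier is strongly superharmonic wherever $D$ is large.
\item The set where the barrier is large has very small measure.
\end{enumerate}
\end{conditions}

The idea of absorbing wells of negative curvature by the positivity of a Schr\"odinger operator is due to Elworthy and Rosenberg~\cite{ER}. Here it will give~\eqref{eq:lsi} with an unbounded weight. To remove the weight we use the following theorem.

\begin{thm}[Brendle~\cite{Brendle}]\label{thm:brendle}
Let $\Sigma$ be a compact $N$-dimensional submanifold of a Euclidean space, without boundary and with mean curvature vector $H$. If $f>0$ is smooth and $\int_\Sigma f\,d\!\vol=1$, then
\[
\int_\Sigma f\log f\,d\!\vol+N+\frac N2\log(4\pi)\le\mathcal I,\qquad\text{where }\mathcal I=\int_\Sigma\Big(\frac{|\nabla f|^2}{f}+|H|^2f\Big)\,d\!\vol .
\]
\end{thm}

Dilating $\Sigma$ by the factor $\sqrt{2\mathcal I/N}$ turns this into
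\begin{equation}\label{eq:brendle}
\int f\log f\,d\!\vol\le\frac N2\log\frac{\mathcal I}{2\pi eN}.
\end{equation}
Inequality~\eqref{eq:brendle} also holds on $\Fo$ when $f$ is the square of a function in $C_c^\infty(\Fo)$. To see this, choose a smooth function $b$ that equals $1$ near the support of $f$, equals $-1$ outside a compact set, and has $0$ as a regular value. The closed submanifold $\{(F,t)\in\Fo\times\R:t^2=b(F)\}$ contains a translate of a neighborhood of the support. Apply~\eqref{eq:brendle} there to the normalization of $f+\eps$, and let $\eps\to0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first three subsections establish the three items of Conditions~\ref{cond}, and the fourth combines them.

\subsection{The Curvature Is Positive Where \texorpdfstring{$D$}{D} Is Small}

Fix $F\in\Fo$. Write $\Pi$ for the projection onto the tangent space at $F$, and $X^\perp=X-\Pi X$. Let $\mathfrak p$ be the space of operators $\xi:X\mapsto SX+Xu$, with $S$ self-adjoint and $u\in\R^n$. These operators are self-adjoint, each function $\langle X,\xi X\rangle$ is constant on $\F$, and the normal space at $F$ is $\mathfrak pF$. Differentiating twice, we find that the second fundamental form satisfies
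\begin{equation}\label{eq:II}
\langle\II(h,h'),\xi F\rangle=-\langle h,\xi h'\rangle .
\end{equation}

Let $(S_a)$ be an orthonormal basis of the self-adjoint $d\times d$ matrices, so that $\sum_aS_a^2=\gamma I$. For $u\in\R^n$ define $\xi_uX=Xu-T(u)X$, and put
\[
u_k=\frac{e_k}{\sqrt{r\lambda_k}},\qquad T_k=T(u_k),\qquad \xi_k=\xi_{u_k},\qquad Z_k=\xi_kF=Fu_kQ .
\]
By~\eqref{eq:split}, the matrices $S_aF$ and $Z_k$ form an orthonormal basis of the normal space. Also $\tr T_k=0$ and $|T_k|^2=\mu_k/\lambda_k$. Multiplying $\xi_kZ_l$ on the right by $P+Q$ gives the orthogonal decomposition
\begin{equation}\label{eq:xiZ}
\xi_kZ_l=Z_lZ_k^*F+\big(Fu_ku_lQ-T_kZ_l-T_lZ_k\big).
\end{equation}
In particular, $|\xi_kZ_l|=|\xi_lZ_k|$.

\begin{lem}\label{lem:squares}
For every $X\in\K^{d\times n}$,
\begin{equation}\label{eq:squares}
\sum_k\lambda_k|\xi_kX|^2\le\Big(\frac1r+1\Big)|X|^2\qquad\text{and}\qquad\sum_k\mu_k\lambda_k|\xi_kX|^2\le4|X|^2 .
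\end{equation}
The matrix $Y=\sum_k\xi_kZ_k$ equals $(1/r-1)F+W$, where $|W|^2\le4\tau$. The mean curvature vector of $\Fo$ is
\begin{equation}\label{eq:H}
H=-(\beta n-\gamma)F+Y^\perp .
\end{equation}
\end{lem}

\begin{proof}
Since $\xi_\one=0$, the operator $\sum_k\lambda_k\xi_k^2=r^{-1}\sum_k\xi_{e_k}^2$ can be computed with the standard basis of $\R^n$ in place of $(e_k)$. We find that it acts on each column by
\[
x_i\longmapsto(1/r+1)x_i-2v_iv_i^*x_i .
\]
This gives the first inequality, and shows that $\sum_k\lambda_k\xi_kZ_k=(1/r-1)F$.

For the second inequality, note that $\sum_k\mu_ke_k(i)^2\le M_{ii}=r$ for each $i$, and that $|\xi_uX|^2\le2|Xu|^2+2|uF^*X|^2$. Hence $\sum_k\mu_k|\xi_{e_k}X|^2\le4r|X|^2$, as required.

We have $W=\sum_k\mu_k\xi_kZ_k$. By Cauchy--Schwarz, $\langle W,X\rangle\le\sum_k\mu_k|\xi_kX|\le2\sqrt\tau\,|X|$, so $|W|^2\le4\tau$.

Finally, let $\eta$ run over the operators $S_a$ and $\xi_k$. By~\eqref{eq:II}, for $\xi\in\mathfrak p$,
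\[
\langle H,\xi F\rangle=-\tr\xi+\sum_\eta\langle\eta F,\xi\eta F\rangle .
\]
The real trace of $\xi:X\mapsto SX+Xu$ is $\beta(n\tr S+d\tr u)=\beta n\langle F,\xi F\rangle$. The commutator $[\xi,\eta]$ is left multiplication by a skew-adjoint matrix, so $[\xi,\eta]F$ is tangent to $\Fo$. Hence $\langle\eta F,\xi\eta F\rangle=\langle\eta^2F,\xi F\rangle$. Since $\sum_\eta\eta^2F=\gamma F+Y$, we obtain~\eqref{eq:H}.
\end{proof}

\begin{prop}\label{prop:ricci}
Every unit tangent vector $h$ satisfies
\[
\Ric(h,h)\ge\mathcal R:=\kappa-C\sqrt{n(1+D)}-CD .
\]
Moreover, $|H|^2\le N^2/d+4\tau$.
\end{prop}

\begin{proof}
The Gauss equation reads $\Ric(h,h)=\langle H,\II(h,h)\rangle-\sum_{h'}|\II(h,h')|^2$, where $h'$ runs over an orthonormal tangent basis. Writing $1=\lambda_k+\mu_k$ and using~\eqref{eq:squares}, we get $\sum_k|\xi_kh|^2\le1/r+1+4/\lambda$. We also have $\sum_a|S_ah|^2=\gamma$ and $\sum_a\langle h,S_ah\rangle^2=|hh^*|^2\le1$. So~\eqref{eq:II} gives
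\[
\sum_{h'}|\II(h,h')|^2\le\gamma+\frac1r+1+\frac4\lambda,\qquad|\II(h,h)|^2\le\frac1r+2+\frac4\lambda .
\]
Now $H=-(\beta n-\gamma-1/r+1)F+W^\perp$ and $\langle F,\II(h,h)\rangle=-1$. Therefore
\[
\Ric(h,h)\ge\beta n-2\gamma-\frac2r-\frac4\lambda-2\sqrt{\tau\Big(\frac1r+2+\frac4\lambda\Big)} .
\]
The first three terms sum to at least $\kappa-1$. By~\eqref{eq:compare}, the quantity under the root is at most $C(d+D)(n/d+D)\le C(n+nD+D^2)$. This proves the curvature bound. For the last claim, $\langle H,F\rangle=-N$ and $|F|^2=d$, while the part of $H$ orthogonal to $F$ has norm at most $|W|$.
\end{proof}

\subsection{The Barrier Is Superharmonic Where \texorpdfstring{$D$}{D} Is Large}

\begin{prop}\label{prop:barrier}
On $\Fo$ we have $|\nabla\Psi|^2\le4\tau$ and $-\Delta\Psi\ge nD-Cn$. Moreover,
\begin{equation}\label{eq:gradPsi}
\nabla\Psi=2\,\Pi\sum_kT_kZ_k .
\end{equation}
\end{prop}

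\begin{proof}
Let $F(t)$ be a geodesic with $F(0)=F$ and $F'(0)=h$. Keep $u_k$, $T_k$ and $\xi_k$ fixed at their values for $t=0$, and put
\[
L_{kl}(t)=r\,u_k^{\mathsf T}\Lambda(F(t))\,u_l,\qquad A_k(t)=F(t)u_kF(t)^*-T_k .
\]
Then $L(0)=I$, $A_k(0)=0$, and $-\Psi(F(t))$ equals $\frac12\log\det L(t)$ plus a constant. Applying~\eqref{eq:split} at $F(t)$ gives
\[
L_{kl}(t)=\langle\xi_kF(t),\xi_lF(t)\rangle-\langle A_k(t),A_l(t)\rangle .
\]
Thus, at $t=0$,
\[
L_{kl}'=\langle h,\xi_kZ_l+\xi_lZ_k\rangle,\qquad \tfrac12L_{kk}''=|\xi_kh|^2-|A_k'|^2+\langle\xi_kZ_k,\II(h,h)\rangle .
\]
The first formula gives $-\nabla\Psi=\Pi Y=\Pi W$, so $|\nabla\Psi|^2\le4\tau$. It also gives~\eqref{eq:gradPsi}, because the terms $Z_kZ_k^*F$ and $Fu_k^2Q$ in~\eqref{eq:xiZ} are normal.

Let $h$ run over an orthonormal tangent basis, and set $b_{kl}=\sum_h(L_{kl}')^2$ and $c_{kl}=|\xi_kZ_l|^2$. Then $c_{kl}=c_{lk}$, $b_{kl}\le4c_{kl}$, and
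\begin{equation}\label{eq:lap}
-\Delta\Psi=\sum_k\sum_h\big(|\xi_kh|^2-|A_k'|^2\big)+\langle Y,H\rangle-\frac12\sum_{k,l}b_{kl}.
\end{equation}

\emph{The main terms.} Since $u_k$ and $T_k$ are traceless,
\[
\tr\xi_k^2=\beta\big(d|u_k|^2+n|T_k|^2\big)=\beta n\Big(1+\frac{2\mu_k}{\lambda_k}\Big),\qquad\sum_a|[S_a,T_k]|^2=\beta d\,\frac{\mu_k}{\lambda_k},
\]
as one sees by diagonalizing $T_k$. We have $\xi_kS_aF=S_aZ_k+[S_a,T_k]F$. Subtracting the normal directions from the trace gives
\[
\sum_h|\xi_kh|^2=\beta n\Big(1+\frac{2\mu_k}{\lambda_k}\Big)-\gamma-\beta d\,\frac{\mu_k}{\lambda_k}-\sum_lc_{kl}.
\]
Because $(S_aT_k+T_kS_a)F$ is normal,
\[
\langle S_a,A_k'\rangle=2\langle h,S_aFu_k\rangle=\langle h,\,2S_aZ_k+[S_a,T_k]F\rangle ,
\]
and so $\sum_h|A_k'|^2\le4\gamma+\beta d\mu_k/\lambda_k$. Next, $\langle Y,F\rangle=\sum_k|Z_k|^2=n-1$, so $|Y^\perp|^2\ge(n-1)^2/d$. By~\eqref{eq:H},
\[
\langle Y,H\rangle\ge-(\beta n-\gamma)(n-1)+(n-1)^2/d .
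\]
Substituting these three estimates into~\eqref{eq:lap} yields
\begin{equation}\label{eq:lap2}
-\Delta\Psi\ge2\beta(n-d)\tau-4\gamma(n-1)+\frac{(n-1)^2}d-\sum_{k,l}c_{kl}-\frac12\sum_{k,l}b_{kl}.
\end{equation}

\emph{The error terms.} By the symmetry of $c_{kl}$ and~\eqref{eq:squares},
\[
\sum_{k,l}\mu_k\lambda_lc_{kl}\le(d-1)\Big(\frac1r+1\Big)\le2n .
\]
Using $2\le\lambda_k/\lambda_l+\lambda_l/\lambda_k$ and the symmetry again,
\[
\sum_{k,l}\mu_k\mu_lc_{kl}\le\sum_l\frac{\mu_l}{\lambda_l}\sum_k\mu_k\lambda_kc_{kl}\le4\tau .
\]
Hence $\sum_{k,l}\mu_kc_{kl}\le2n+4\tau$. Adding $\sum_{k,l}\lambda_kc_{kl}\le(n-1)(1/r+1)$, we get
\[
\sum_{k,l}c_{kl}\le\frac{(n-1)^2}d+4n+4\tau .
\]
For $i\ne j$, the Euclidean gradient of $|f_i^*f_j|^2$ has squared norm $8r|P_{ij}|^2$. Therefore
\[
\sum_{k,l}\lambda_k\lambda_lb_{kl}=\sum_{i\ne j}|\nabla M_{ij}|^2\le\frac8r\sum_{i,j}|P_{ij}|^2=8n .
\]
Since $1\le\lambda_k\lambda_l+\mu_k+\mu_l$, it follows that $\sum_{k,l}b_{kl}\le8n+8(2n+4\tau)$.

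Finally, $4\gamma\le2\beta d+2$, so~\eqref{eq:lap2} becomes
\[
-\Delta\Psi\ge2\beta n\big[(1-r)\tau-r(n-1)\big]-Cn-C\tau .
\]
By~\eqref{eq:Dtau} and~\eqref{eq:compare}, the right side is at least $(2\beta n-C)D-Cn$. This proves the claim for $n\ge n_0$.
\end{proof}

\subsection{The Barrier Is Rarely Large}

\begin{prop}\label{prop:moments}
We have $\int D\le C$, and $\int e^{s\Psi}\le e^{Cds}$ for $0\le s\le n/32$. For $g\in C_c^\infty(\Fo)$,
\begin{equation}\label{eq:hardy}
\int\tau g^2\le Cd\int g^2+\frac C{n^2}\,\En(g).
\end{equation}
\end{prop}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, nonincreasing and eventually zero, so that $\chi(\Psi)$ has compact support. Integration by parts gives
\[
\int\chi(\Psi)e^{s\Psi}\big(-\Delta\Psi-s|\nabla\Psi|^2\big)=\int\chi'(\Psi)e^{s\Psi}|\nabla\Psi|^2\le0 .
\]
Take $s=0$ and let $\chi$ increase to $1$. Proposition~\ref{prop:barrier} gives $\int D\le C$.

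By~\eqref{eq:compare}, we also have $-\Delta\Psi\ge n\tau/4-Cnd$. For $s\le n/32$, the last display therefore gives $\int\chi(\Psi)e^{s\Psi}\tau\le Cd\int\chi(\Psi)e^{s\Psi}$. Since $2\Psi\le\tau$, the logarithmic derivative of $s\mapsto\int\chi(\Psi)e^{s\Psi}$ is at most $Cd$. This proves the second claim. Inequality~\eqref{eq:hardy} follows from
\[
\int\Big(\frac{n\tau}4-Cnd\Big)g^2\le2\int g\,\langle\nabla g,\nabla\Psi\rangle\le\frac n8\int\tau g^2+\frac{32}n\,\En(g).\qedhere
\]
\end{proof}

These moment bounds let us cut off the singular set. In the rest of this section, $C'$ denotes a constant that may depend on $n$ and $d$ and on the function under study, but not on $\eps$ or on time.

The function $\delta=\det\Lambda=e^{-2\Psi}$ is the restriction of a polynomial, and $D\le n/\delta$. Hence $|\nabla\delta|\le C'$ and $|\Delta\delta|\le C'(1+|H|)\le C'/\delta$. Let $\chi_\eps$ be a fixed smooth function of $\delta/\eps$ with values in $[0,1]$, equal to $0$ when $\delta\le\eps/2$ and to $1$ when $\delta\ge\eps$. For $0<\eps\le1$,
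\begin{equation}\label{eq:cutoff}
|\nabla\chi_\eps|^2+|\Delta\chi_\eps|+|\mathcal R|\le C'\eps^{-2}\qquad\text{on the compact set }\{\delta\ge\eps/2\}.
\end{equation}
By Proposition~\ref{prop:moments}, $\delta^{-5}$ is integrable. In particular $\En(\chi_\eps)\to0$ as $\eps\to0$. Thus every bounded, locally Lipschitz function of finite energy is a limit in $H^1$ of uniformly bounded functions in $C_c^\infty(\Fo)$.

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the preceding paragraph, we may assume that $g\in C_c^\infty(\Fo)$.

\emph{Step 1: inequality~\eqref{eq:ee}.} Apply~\eqref{eq:brendle} to $f=g^2/\vol(\Fo)$. By Proposition~\ref{prop:ricci}, inequality~\eqref{eq:hardy} and $N\ge dn/4$,
\[
\mathcal I=4\En(g)+\int|H|^2g^2\le\Big(1+\frac C{n^2}\Big)\Big(\frac{N^2}d+4\En(g)\Big).
\]
The left side of~\eqref{eq:brendle} is $\Ent(g^2)-\log\vol(\Fo)$. So~\eqref{eq:vol} gives~\eqref{eq:ee} with $B=m\log2+C$.

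\emph{Step 2: decay along the heat flow.} Let $C_1/n\le\theta\le1$, where $C_1$ is a large absolute constant, and put $w=e^{\theta\Psi}\ge1$. Proposition~\ref{prop:barrier} and~\eqref{eq:compare} give $\Delta w/w\le\theta(Cn-nD/2)$. In Proposition~\ref{prop:ricci}, we have $CD\le\theta nD/8$ and $C\sqrt{n(1+D)}\le\theta n(1+D)/8+2C^2/\theta$. Hence, everywhere on $\Fo$,
\begin{equation}\label{eq:super}
2\mathcal R-\frac{\Delta w}w\ge2\kappa_\theta,\qquad\text{where }\kappa_\theta=\kappa-C\Big(\theta n+\frac1\theta\Big).
\end{equation}
We will only use values of $\theta$ for which $\kappa_\theta>0$.

Let $e^{t\Delta}$ be the heat semigroup of the Friedrichs extension of $\Delta$ on $C_c^\infty(\Fo)$; see~\cite{Grig} for its standard properties. The constants belong to its form domain, so $e^{t\Delta}1=1$. Since $\Fo$ is connected, the kernel of $\Delta$ consists of the constants. Let $f_0>0$ be a constant plus a function in $C_c^\infty(\Fo)$, and let $f=e^{t\Delta}f_0$. Then $f$ is smooth on $[0,\infty)\times\Fo$ and lies between $\min f_0$ and $\max f_0$.

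We first need a crude gradient bound. Bochner's formula and~\eqref{eq:cutoff} give
\[
(\Delta-\partial_t)\big(\chi_\eps^2|\nabla f|^2\big)\ge2\chi_\eps^2|\nabla^2f|^2-8\chi_\eps|\nabla\chi_\eps||\nabla f||\nabla^2f|-C'\eps^{-2}|\nabla f|^2\ge-C'\eps^{-2}|\nabla f|^2 .
\]
Since $(\Delta-\partial_t)f^2=2|\nabla f|^2$, the function $\chi_\eps^2|\nabla f|^2+C'\eps^{-2}f^2$ is a subsolution of the heat equation. The maximum principle on $\{\delta\ge\eps/2\}$ bounds it by $C'\eps^{-2}$. As $\eps$ is arbitrary, $|\nabla f|^2\le C'\delta^{-2}$.

Now let $q=|\nabla f|^2/f$. Bochner's formula gives
\[
(\partial_t-\Delta)q=-2f|\nabla^2\log f|^2-\frac2f\Ric(\nabla f,\nabla f)\le-2\mathcal Rq .
\]
Multiply by $\chi_\eps w$, integrate by parts twice, and use~\eqref{eq:super}:
\[
\frac d{dt}\int\chi_\eps wq\le-2\kappa_\theta\int\chi_\eps wq+\int q\,\big(w|\Delta\chi_\eps|+2|\nabla w||\nabla\chi_\eps|\big).
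\]
The last integral is at most $C'\int_{\{\delta\le\eps\}}\delta^{-5}$, which tends to $0$ uniformly in $t$. We conclude that
\begin{equation}\label{eq:decay}
\int\frac{|\nabla f|^2}f\le e^{-2\kappa_\theta t}\int w\,\frac{|\nabla f_0|^2}{f_0}.
\end{equation}

\emph{Step 3: the spectral gap.} Take $\theta=n^{-1/2}$. By~\eqref{eq:decay}, $\En(e^{t\Delta}g)\le C'e^{-2\kappa_\theta t}$ for every $g\in C_c^\infty(\Fo)$. These functions are dense in $L^2$, so $-\Delta$ has no spectrum in $(0,\kappa_\theta)$. This is the lower bound in~\eqref{eq:gap}. For the upper bound, consider the real coordinate functions of $\K^{d\times n}$. They have mean zero, their variances sum to $d$, and their energies sum to $N$. Hence $\gap(\F)\le N/d\le\beta n$.

\emph{Step 4: inequality~\eqref{eq:lsi}.} Take $\theta=C_2/n$, with the absolute constant $C_2$ and then $n_0$ so large that $\kappa_\theta\ge n/8$. We have $\frac d{dt}\Ent(f)=-\int q$, and $\Ent(f)\to0$ as $t\to\infty$. Integrate~\eqref{eq:decay} in time for $f_0=g^2+\eps$, and let $\eps\to0$. This gives
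\begin{equation}\label{eq:wlsi}
\Ent(g^2)\le\frac{16}n\int e^{C_2\Psi/n}|\nabla g|^2\qquad\text{for all }g\in C_c^\infty(\Fo).
\end{equation}

Since $B\le Cn^2$, Proposition~\ref{prop:moments} provides an absolute constant $K$ with $\sigma(\Psi\ge Kn)\le e^{-2B}$. Let $\omega$ be a fixed smooth function of $\Psi/n$ that equals $0$ when $\Psi\le Kn$ and $\pi/2$ when $\Psi\ge(K+1)n$. Put $g_1=g\cos\omega$ and $g_2=g\sin\omega$. As $|\nabla\omega|^2\le C\tau/n^2$, inequality~\eqref{eq:hardy} gives
\[
\En(g_1)+\En(g_2)=\En(g)+\int|\nabla\omega|^2g^2\le2\En(g)+\int g^2 .
\]
The weight in~\eqref{eq:wlsi} is at most $C$ on the support of $g_1$, so $\Ent(g_1^2)\le C\En(g_1)/n$. The support of $g_2$ has measure at most $e^{-2B}$, so Jensen's inequality and~\eqref{eq:ee} give
\[
2B\int g_2^2\le\Ent(g_2^2)\le B\int g_2^2+\frac{2d}N\,\En(g_2).
\]
Hence $\Ent(g_2^2)\le(4d/N)\En(g_2)\le16\En(g_2)/n$. Entropy is convex and homogeneous, hence subadditive. Therefore
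\[
\Ent(g^2)\le\frac Cn\Big(\En(g)+\int g^2\Big).
\]
This extends to bounded, locally Lipschitz functions. Apply it to $g_0=g-\int g$, and use Rothaus's inequality $\Ent(g^2)\le\Ent(g_0^2)+2\int g_0^2$~\cite[Section~5.1]{BGL}. Since $\int g_0^2\le C\En(g)/n$ by Step~3, we obtain~\eqref{eq:lsi}.
\end{proof}

\section{Geometric and Probabilistic Applications}\label{sec:apps}

\subsection{The Length of Frame Homotopies}

Measure the length of a path of matrices in the Frobenius norm, and let $\diam(\F)$ be the diameter of $\F$ in the resulting path metric. The next theorem does not assume~\eqref{eq:hyp}.

\begin{thm}\label{thm:diam}
Whenever $\beta\min(d,n-d)\ge3$,
\[
\pi\sqrt d\le\diam(\F)\le\pi\sqrt d+C\Big(1+\frac d{\sqrt n}\Big).
\]
In particular, $\diam(\F)\le C\sqrt d$.
\end{thm}

The passage from an inequality such as~\eqref{eq:ee} to a diameter bound follows Bakry and Ledoux~\cite{BL}.

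\begin{proof}
A path from $F$ to $-F$ in $\F$ lies in the sphere of radius $\sqrt d$, which gives the lower bound.

Assume~\eqref{eq:hyp} first. Let $f$ be bounded and $1$-Lipschitz for the Riemannian distance on $\Fo$, and put $\psi(s)=s^{-1}\log\int e^{sf}$. Then $\psi(0^+)=\int f$ and $\psi(\infty)=\sup f$. Moreover, $\psi'(s)=\Ent(g^2)/s^2$ for $g^2=e^{sf}/\int e^{sf}$, and $\En(g)\le s^2/4$. Using~\eqref{eq:lsi} for $s\le\sqrt{nB}$ and~\eqref{eq:ee} for larger $s$, we get
\[
\sup f-\int f\le C\sqrt{\frac Bn}+\int_0^\infty\frac N{2s^2}\log\Big(1+\frac{d\,s^2}{N^2}\Big)\,\mathrm ds=C\sqrt{\frac Bn}+\frac\pi2\sqrt d .
\]
The same bound holds for $-f$. Taking $f$ to be a truncated distance function proves the upper bound for pairs of points of $\Fo$. Since $\Fo$ is dense and semialgebraic, the curve selection lemma joins each point of $\F$ to $\Fo$ by arbitrarily short arcs. So the bound holds on $\F$.

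Next suppose that $d>n/2$ and $n\ge n_0$. Given $F_0,F_1\in\F$, append rows $G_0$ and $G_1$ to obtain square unitary matrices of determinant one. Then $G_0$ and $G_1$ are equal norm Parseval frames for $\K^{n-d}$. By the first case, they are joined by a path $G(t)$ of such frames, of length at most $C\sqrt{n-d}\le2Cd/\sqrt n$. Solve $F'=-F(G')^*G$ with $F(0)=F_0$. This preserves $FG^*=0$ and $FF^*=I$, so $F(t)\in\F$, and $|F'|\le|G'|$. The path ends at $UF_1$, where $U$ is unitary, and $\det U=1$ if $\K=\R$. Rotating $U$ to the identity adds length at most $\pi\sqrt d$.

Only finitely many pairs $(d,n)$ remain. For each of them, $\F$ is a compact, connected semialgebraic set, and so has finite diameter.
\end{proof}

\subsection{The Law of the Gradient Flow Limit}

For equal norms, the total frame energy of Caine, Needham and Shonkwiler is
\[
E(X)=|XX^*-I|^2+\frac14\sum_{i=1}^n\Big(\frac{|x_i|^2}r-1\Big)^2,\qquad X=[x_1\ \cdots\ x_n]\in\K^{d\times n}.
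\]
Call $X$ \emph{full spark} if all its $d\times d$ minors are nonzero. The main theorem of~\cite{CNS} says that the negative gradient flow of $E$ from a full spark matrix converges to a point of $\F$. Let $\nu$ be the law of this limit when the initial matrix has independent standard Gaussian entries.

\begin{thm}\label{thm:sample}
Whenever $\beta\min(d,n-d)\ge3$, the total variation distance between $\nu$ and $\sigma$ is at most $Cn^{-1/15}$.
\end{thm}

We begin by computing the density of $\nu$. Let $[X]$ denote the row space of a full rank matrix $X$, a point of the Grassmannian $\Gr$ of $d$-planes in $\K^n$. If $FF^*=I$, the tangent vectors to $\Gr$ at $[F]$ are the matrices $h=hQ$, with the Frobenius norm. Define
\[
\phi_X(u)=\log\det(Xe^uX^*)=\log\sum_{|J|=d}|\det X_J|^2\exp\Big(\sum_{i\in J}u_i\Big).
\]
This is the convex function behind the frame scaling of Barthe and Forster~\cite{Barthe,Forster}. If $P'$ is the orthogonal projection onto $[Xe^{u/2}]$, then
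\begin{equation}\label{eq:phi}
\partial_i\phi_X(u)=P'_{ii},\qquad\partial_i\partial_j\phi_X(u)=\delta_{ij}P'_{ii}-|P'_{ij}|^2 .
\end{equation}
The second expression for $\phi_X$ shows that the kernel of its Hessian does not depend on $u$. So for $F\in\Fo$, the function $\phi_F$ is strictly convex on $\R^n_0$, with minimum at $0$. Put
\[
\mathcal Z(F)=\int_{\R^n_0}e^{-\beta n\phi_F(u)/2}\,\mathrm du,
\]
and let $\pi_F$ be the probability measure on $\R^n_0$ with density $e^{-\beta n\phi_F/2}/\mathcal Z(F)$. Let $\mathcal G=\{[F]:F\in\Fo\}$. We identify functions on $\mathcal G$ with functions on $\Fo$ that are invariant under left multiplication by unitary matrices, and we do the same for measures.

\begin{lem}\label{lem:density}
The map $([F],u)\mapsto[Fe^{u/2}]$ is a diffeomorphism from $\mathcal G\times\R^n_0$ onto an open subset of $\Gr$ of full measure. In these coordinates, the uniform measure on $\Gr$ is $\rho(F)\,\mathrm d\sigma(F)\,\mathrm d\pi_F(u)$, where $\rho$ is a constant multiple of $e^{-\Psi}\mathcal Z$. Moreover, $\nu=\rho\sigma$.
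\end{lem}

\begin{proof}
Strict convexity gives injectivity. If $X$ is full spark, then $\phi_X$ is proper and has positive definite Hessian on $\R^n_0$. By~\eqref{eq:phi}, its minimizer $u_*$ satisfies $[Xe^{u_*/2}]\in\mathcal G$. So the image has full measure.

At $u=0$, the derivative in the second variable is $u\mapsto\frac12FuQ$. Its range is normal to $\mathcal G$, and its Jacobian is proportional to $(\det\Lambda)^{1/2}=e^{-\Psi}$. Right multiplication by an invertible matrix $A$ acts on $\Gr$ with derivative $h\mapsto(FAA^*F^*)^{-1/2}hAQ'$, where $Q'$ projects onto $[FA]^\perp$. The Jacobian of this map is $|\det A|^{\beta d}\det(FAA^*F^*)^{-\beta n/2}$. The map $\Fo\to\mathcal G$ is a Riemannian submersion with congruent fibers, so $\sigma$ corresponds to the normalized volume of $\mathcal G$. These facts give the formula for the measure.

The gradient of $E$ at $X$ has the form $SX+Xu$. So the flow line from $X$ has row spaces $[Xe^{u(t)/2}]$, with $u(t)\in\R^n_0$. Its limit lies in $\F$, so the gradient of $\phi_X$ on $\R^n_0$ tends to zero along $u(t)$. Hence $u(t)\to u_*$. For Gaussian $X$ the row space $[X]$ is uniform, and $\nu$ is invariant under left multiplication by unitary matrices. Thus $\nu=\rho\sigma$.
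\end{proof}

Taking orthogonal complements of row spaces is an isometry that exchanges $d$ with $n-d$ and $u$ with $-u$. So in proving Theorem~\ref{thm:sample}, we may again assume~\eqref{eq:hyp}.

As in the analysis of scaling algorithms by Kwok, Lau and Ramachandran~\cite{KLR}, the relevant parameter is $\lambda$. By~\eqref{eq:compare} and Proposition~\ref{prop:moments}, $\int\lambda\ge4\lambda_*$ for an absolute constant $\lambda_*\in(0,1/4]$. Since $|P_{ij}|\le r$, the maps $F\mapsto M$ and $F\mapsto\lambda$ are $4$-Lipschitz. Corollary~\ref{cor:conc} therefore gives
\begin{equation}\label{eq:good}
\sigma(\lambda\le3\lambda_*)\le2e^{-cn}.
\end{equation}
We treat large and small $d$ separately. For large $d$, the two factors of $\rho$ have logarithmic gradients that cancel to leading order.

\begin{lem}\label{lem:large}
Suppose that $d\ge n^{1/7}$. On the set $\{\lambda>\lambda_*\}$,
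\[
\pi_F(\|u\|_\infty>1)\le n^{-100},\qquad\int e^{4\|u\|_\infty}\,\mathrm d\pi_F\le C,\qquad|\nabla\log\rho|\le C\sqrt{n/d}\,\log^4n .
\]
\end{lem}

\begin{proof}
Write $\E$ for expectation under $\pi_F$, and define $s\in\R^n_0$ by $s_i=\partial_i\phi_F(u)/r-1$. Let $\Pi_0$ be the projection onto $\R^n_0$. Integration by parts and~\eqref{eq:phi} give
\begin{equation}\label{eq:stein}
\E s=0,\qquad\E\,su^{\mathsf T}=\frac2{\beta d}\Pi_0,\qquad\E\,ss^{\mathsf T}=\frac2{\beta dr}\E\nabla^2\phi_F\preceq\frac2{\beta d}I .
\end{equation}
In the same way, $a(t)=\E e^{ts_i}$ satisfies $|a'|\le(2|t|/d)(a+a')$. Hence $a(t)\le e^{2t^2/d}$ for $|t|\le d/4$. It follows that the event $\mathcal A=\{\|s\|_\infty\le d^{-1/2}\log n\}$ has probability at least $1-n^{-100}$.

Parametrize $u$ by the vector $z\in\R^n_0$ for which $\one+z$ is proportional to $e^u$, and put $R=(I+T(z))^{-1}-I$. Then $1+s_i=(1+z_i)(1+v_i^*Rv_i)$ and $v_i^*T(z)v_i=(Mz)_i$. Thus
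\[
s=\Lambda z+y(z),\qquad y(z)_i=z_i\,v_i^*Rv_i+v_i^*\big(R+T(z)\big)v_i .
\]
The operator norm of $T(z)$ is at most $\|z\|_\infty$, and $r\sum_i|v_i^*Av_i|^2\le|A|^2$ for all $A$. So for $\|z\|_\infty\le1/2$,
\begin{equation}\label{eq:y}
\|y(z)\|_\infty\le4\|z\|_\infty^2,\qquad\sqrt r\,|y(z)|\le4\|z\|_\infty|T(z)| .
\end{equation}
Since $M$ is stochastic, the norm of $\Lambda^{-1}$ on $(\R^n_0,\|\cdot\|_\infty)$ is at most $\sum_{j\ge0}\min\{1,\sqrt n(1-\lambda)^j\}\le C\log n$.

Put $\eps=Cd^{-1/2}\log^2n$, with $C$ large. On $\mathcal A$, the map $z\mapsto\Lambda^{-1}(s-y(z))$ sends the ball $\{\|z\|_\infty\le\eps\}$ of $\R^n_0$ into itself, and so has a fixed point there. By strict convexity, $s$ determines $z$. Therefore
\[
\|z\|_\infty\le\eps\quad\text{and}\quad\|u-z\|_\infty\le C\eps^2\qquad\text{on }\mathcal A .
\]
This proves the first claim. The measure $\pi_F$ is log-concave, so Borell's lemma~\cite{Borell} upgrades that claim to $\pi_F(\|u\|_\infty>t)\le(2n^{-100})^{(t+1)/2}$ for all $t\ge1$. This proves the second claim. The tail bound is uniform in $F$, which justifies differentiating $\mathcal Z$ under the integral sign.

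The Euclidean gradient of $F\mapsto\phi_F(u)$ is $2(Fe^uF^*)^{-1}Fe^u=2(F+FzQ+RFzQ)$. The first two terms are normal to $\Fo$, so
\[
\nabla\log\mathcal Z=-\beta n\,\Pi\,\E[RFzQ].
\]
Let $\zeta=\Lambda^{-1}s$. On $\mathcal A$, inequality~\eqref{eq:y} gives $|T(z-\zeta)|\le C\eps|T(z)|$, and hence $|R+T(\zeta)|\le C\eps|T(\zeta)|$. Therefore
\[
|RFzQ+T(\zeta)FuQ|\le|R+T(\zeta)|\,\|z\|_\infty+|T(\zeta)|\,\|u-z\|_\infty\le C\eps^2|T(\zeta)| .
\]
Off $\mathcal A$, the left side is at most $Cn^2e^{2\|u\|_\infty}$, which contributes $O(n^{-40})$ to its expectation. By~\eqref{eq:split} and~\eqref{eq:stein}, $\E|T(\zeta)|^2\le C(r/d)\tr M=Cr$. Finally,~\eqref{eq:stein} gives the exact formula
\[
\E[T(\zeta)FuQ]=\frac2{\beta d}\sum_k\frac1{\lambda_k}T(e_k)Fe_kQ=\frac2{\beta n}\sum_kT_kZ_k .
\]
Comparing with~\eqref{eq:gradPsi}, we get $|\nabla\log\mathcal Z-\nabla\Psi|\le Cn\eps^2\sqrt r$. This is the third claim.
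\end{proof}

For small $d$, Laplace's method suffices.

\begin{lem}\label{lem:small}
Suppose that $d\le n^{1/7}$. There is a number $\rho_*$ such that $|\rho/\rho_*-1|\le Cd^3n^{-1/2}\log^{3/2}n$ on $\{\lambda>\lambda_*\}$. Moreover, $\nu(\lambda\le\lambda_*)\le Cd^2/n$.
\end{lem}

\begin{proof}
For unit vectors $y_1,\dots,y_n\in\K^d$ and a traceless self-adjoint matrix $S$, put
\[
\psi_y(S)=r\sum_i\log(y_i^*e^Sy_i),\qquad b_y=r\sum_iy_iy_i^*-I,\qquad\mathcal M_y(S)=r\sum_i(y_i^*Sy_i)^2 .
\]
Each function $t\mapsto\log(y_i^*e^{tS}y_i)$ is a cumulant generating function. It is convex, and for $|t|,|S|\le1$ its third derivative is at most $C|S|\,y_i^*S^2y_i$ in absolute value. So if $|b_y|\le1$ and $|S|\le1$, then
\begin{equation}\label{eq:taylor}
\psi_y(S)=\langle b_y,S\rangle+\tfrac12\big(|S|^2+\langle b_y,S^2\rangle-\mathcal M_y(S)\big)+O(|S|^3).
\end{equation}

Consider the integral of $\exp\big(-\tr(AFe^uF^*)+\frac12\beta d\sum_iu_i\big)$ over $u\in\R^n$ and over positive definite $A$ of determinant one, with the $\mathrm{SL}_d$-invariant measure. Integrating first over $A$ and over the mean of $u$ gives a constant multiple of $\mathcal Z(F)$, by invariance and homogeneity. Integrating first over $u$ gives a product of gamma integrals. Writing $A=e^S$, we find that $\mathcal Z(F)$ is a constant multiple of
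\[
\int e^{-\beta n\psi_v(S)/2}J(S)\,\mathrm dS,\qquad J(S)=\prod_{a<b}\Big(\frac{\sinh x_{ab}}{x_{ab}}\Big)^{\beta},
\]
where the numbers $2x_{ab}$ are the differences of the eigenvalues of $S$. Note that $0\le\log J\le Cd^2\min(|S|,|S|^2)$.

Here $b_v=0$. The form $\mathcal M_v$ is represented by $TT^*/r$ on traceless matrices, while $M=T^*T/r$. So the form $|S|^2-\mathcal M_v(S)$ has determinant $\det\Lambda$, and its eigenvalues lie in $[\lambda_*,1]$. By~\eqref{eq:taylor} and convexity along rays, $\psi_v(S)\ge c\min(|S|,|S|^2)$ for all $S$.

Put $\eps=Cd\sqrt{(\log n)/n}$, with $C$ large. The region $|S|\ge\eps$ contributes at most $n^{-d^2-1}$, both to the integral and to its Gaussian approximation. The full Gaussian integral is at least $n^{-d^2}$. On $|S|\le\eps$, the two integrands agree up to a factor $1+O(n\eps^3)$. Hence $\mathcal Z(F)$ is a constant multiple of $(\det\Lambda)^{-1/2}(1+O(n\eps^3))$, which proves the first claim.

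For the second claim, let $y_i$ be the normalized columns of the Gaussian matrix. They are independent and uniform, with $\E b_y=0$ and $\E\mathcal M_y(S)=\frac2{\beta d+2}|S|^2\le\frac25|S|^2$. Both $b_y$ and $\mathcal M_y$ are sums of $n$ independent terms of Hilbert--Schmidt norm at most $r$, up to a constant term. Fix a small absolute constant $\alpha$. By Chebyshev's inequality, with probability at least $1-Cd^2/n$ both are within $\alpha$ of their means.

On this event,~\eqref{eq:taylor} shows that $\psi_y>0=\psi_y(0)$ on the sphere $|S|=10\alpha$. So $\psi_y$ has a critical point $S$ inside the sphere. Criticality says that the unit vectors $v_i=e^{S/2}y_i/|e^{S/2}y_i|$ satisfy $r\sum v_iv_i^*=I$. By the proof of Lemma~\ref{lem:density}, the frame $(\sqrt r\,v_i)$ is the limit of the flow, up to a unitary matrix. For traceless self-adjoint $A$, we have $|e^{S/2}Ae^{S/2}-A|\le C\alpha|A|$, so $\mathcal M_v(A)\le(\frac25+C\alpha)|A|^2\le\frac12|A|^2$. Thus $\lambda\ge1/2>\lambda_*$.
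\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Suppose that $d\le n^{1/7}$. By~\eqref{eq:good} and Lemma~\ref{lem:small}, both $\sigma$ and $\nu$ give mass $1-O(d^2/n)$ to a set on which $\rho=\rho_*(1+O(n^{-1/15}))$. This forces $\rho_*=1+O(n^{-1/15})$, and the theorem follows.

Suppose that $d\ge n^{1/7}$. Take Lipschitz cutoffs $\chi_1,\chi_2$ with values in $[0,1]$, where $\chi_1$ rises from $0$ to $1$ on $[2\lambda_*,3\lambda_*]$ and $\chi_2$ falls from $1$ to $0$ on $[1,2]$. In the coordinates of Lemma~\ref{lem:density}, define
\[
g=\chi_1(\lambda(F))\,\chi_2(\|u\|_\infty)\,\rho(F)^{-1/2}.
\]
This function has compact support, so it extends by zero to a Lipschitz function on $\Gr$.

At $u=0$, the two coordinate directions are orthogonal, and $|FuQ|\ge\sqrt{r\lambda}\,|u|$. Right multiplication by $e^{-u/2}$ translates the second coordinate and is $e^{\|u\|_\infty}$-Lipschitz on $\Gr$. Hence, on the support of $g$, the coordinate $[F]$ has derivative at most $C$, and the coordinate $u$ has derivative at most $C\sqrt n$. Lemma~\ref{lem:large} and~\eqref{eq:good} now give, for the uniform measure on $\Gr$,
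\[
\E g^2\ge1-Cn^{-100},\qquad\E|\nabla g|^2\le C\frac nd\log^8n,\qquad0\le\E g\le\int\sqrt\rho\,\mathrm d\sigma .
\]
The Grassmannian satisfies the Poincar\'e inequality $\Var(g)\le(C/n)\E|\nabla g|^2$~\cite{Meckes}. Therefore $(\int\sqrt\rho\,\mathrm d\sigma)^2\ge1-C(\log^8n)/d$. By Cauchy--Schwarz,
\[
\frac12\int|\rho-1|\,\mathrm d\sigma\le\Big(1-\Big(\int\sqrt\rho\,\mathrm d\sigma\Big)^2\Big)^{1/2}\le\frac{C\log^4n}{\sqrt d}\le Cn^{-1/15}.\qedhere
\]
\end{proof}

\subsection{Consequences}

A matrix $A$ has the \emph{restricted isometry property} of order $s$ and level $\eps$ if $\big||Ax|^2-1\big|\le\eps$ for all unit vectors $x$ with at most $s$ nonzero entries. Uniformly random frames have this property in the same range as Gaussian matrices, a range that is optimal for fixed small $\eps$~\cite{BDDW}.

\begin{cor}\label{cor:rip}
Assume~\eqref{eq:hyp}, let $0<\eps<1$, and draw $F$ from $\sigma$. Let $A=\sqrt{n/d}\,F$, a tight frame with unit columns. For every unit vector $x\in\K^n$,
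\[
\sigma\Big(\big||Ax|^2-1\big|>\eps\Big)\le Ce^{-c\eps^2d}.
\]
If $s\log(en/s)\le c\eps^2d$, then with probability at least $1-Ce^{-c\eps^2d}$ the matrix $A$ has the restricted isometry property of order $s$ and level $\eps$.
\end{cor}

\begin{proof}
The measure $\sigma$ is invariant under changes of sign of the columns, so $\int|Fx|^2=r$. The function $F\mapsto|Fx|$ is $1$-Lipschitz, so by~\eqref{eq:gap} its mean is within $C/\sqrt n$ of $\sqrt r$. Corollary~\ref{cor:conc} gives the first claim. The second follows by a union bound over $1/4$-nets of the unit spheres of the $\binom ns$ coordinate subspaces, each net having at most $9^{2s}$ points.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results do not cover real frames with $d=2$, which correspond to equilateral polygons in the plane. The frame vectors then range over a flat torus and $\kappa$ is negative, so a different source of positivity is needed.

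The assumption of equal norms enters through the identity $\tr\xi=\beta n\langle F,\xi F\rangle$, which makes the mean curvature vector nearly radial. For other prescribed norms, the real frame spaces can be disconnected (see the discussion in~\cite{CNS}), so Theorem~\ref{thm:main} cannot extend to all of them. It would be interesting to know whether the complex spaces, which are always connected~\cite{NS21}, always have a spectral gap of order at least $n$.

Two sharper statements remain open. We do not know whether $\diam(\F)/\sqrt d$ tends to $\pi$ when $d$ is proportional to $n$. We also do not know the true rate in Theorem~\ref{thm:sample}. The exponent $1/15$ comes from matching two estimates at $d=n^{1/7}$, and we have not tried to optimize it.

\end{document}
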